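\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\del}{\backslash}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\one}{\mathbf{1}}

\title[Matroids representable over all fields of size at least four]{Partial groups and the matroids representable over all fields with at least four elements}
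\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an $11$-element matroid that is representable over every field with at least four elements, but not over the partial field $\PP_4$.
This disproves a conjecture of Pendavingh and van Zwam.
The matroid comes from a gaining of $K_5$ over a partial group.
We also use partial groups to obtain a correct characterisation for matroids that are one deletion or contraction away from being regular.
Such a matroid is representable over every field with at least four elements if and only if it is representable over $\GF(4)$, $\GF(5)$, and $\GF(7)$, and this holds if and only if it is representable over a partial field that has two more generators than $\PP_4$.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe the matroids that are representable over all fields above a given size.
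Tutte proved that a matroid is representable over every field exactly when it is represented by a totally unimodular matrix~\cite{Tut58}.
Whittle proved that a matroid is representable over every field with at least three elements exactly when it is represented by a matrix over $\mathbb{Q}(\alpha)$ whose non-zero subdeterminants all have the form $\pm\alpha^i(\alpha-1)^j$~\cite{Whi97}.
No such description is known for the fields with at least four elements.

Theorems of this type are stated in the language of \emph{partial fields}~\cite{SW96}.
For our purposes, a partial field is a pair $\PP=(K,G)$, where $K$ is a field and $G$ is a subgroup of $K^*$ that contains $-1$.
A matroid is \emph{$\PP$-representable} if it is represented over $K$ by a matrix $[I\mid D]$ such that every non-zero subdeterminant of $D$ is in $G$.

Several partial fields have been considered for the fields with at least four elements.
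The $2$-regular matroids are representable over all these fields, and their excluded minors are now known~\cite{BOSW23,BP24}, but Semple showed that they form a proper subclass~\cite{Sem98}.
Pendavingh and van Zwam found that the larger class given by $\mathbb{K}_2=(\mathbb{Q}(\alpha),\langle -1,\alpha,\alpha-1,\alpha+1\rangle)$ is also too small~\cite[Section~6]{PvZ10}.
They therefore introduced
\[
\PP_4=(\mathbb{Q}(\alpha),\langle -1,\ \alpha,\ \alpha-1,\ \alpha+1,\ \alpha-2\rangle),
\]
and proposed the following.

\begin{conjecture}[{\cite[Conjecture~6.2]{PvZ10}}]
\label{conj:P4}
A matroid is representable over all finite fields with at least four elements if and only if it is $\PP_4$-representable.
\end{conjecture}

The ``if'' direction is true.
Grace has described the highly connected matroids that are representable over all fields with at least four elements, subject to hypotheses from matroid structure theory~\cite{Gra21}.
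We show that the ``only if'' direction is false.
Let $M_{11}$ be the matroid represented over $\mathbb{Q}(\alpha)$ by
\begin{equation}
\label{eq:matrix}
\left[\begin{array}{ccccc|rrrrrr}
1&0&0&0&0&-1&-1&-1&0&0&0\\
0&1&0&0&0&1&0&0&-1&-1&0\\
0&0&1&0&0&0&1&0&1&0&-1\\
0&0&0&1&0&0&0&1&0&1&1\\
0&0&0&0&1&\alpha&1&\alpha&1&1&\alpha
\end{array}\right].
\end{equation}

\begin{theorem}
\label{thm:main}
The matroid $M_{11}$ is representable over every field with at least four elements, but it is not $\PP_4$-representable.
\end{theorem}

Contracting the fifth element of $M_{11}$ produces $M(K_5)$, so the conjecture already fails for matroids that are one element away from being regular.
For these matroids we can say what should replace it.
Define
\[
\WW=(\mathbb{Q}(\alpha),\langle -1,\ \alpha,\ \alpha-1,\ \alpha+1,\ \alpha-2,\ 2\alpha+1,\ 2\alpha-3\rangle).
\]

\begin{theorem}
\label{thm:lifts}
Let $M$ be a matroid with an element $e$ such that $M/e$ or $M\del e$ is regular.
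The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is representable over every field with at least four elements.
\item $M$ is representable over $\GF(4)$, $\GF(5)$, and $\GF(7)$.
\item $M$ is $\WW$-representable.
\end{enumerate}
\end{theorem}

Pendavingh and van Zwam also conjectured that, for each prime power $k$, there is a number $n_k$ such that a matroid is representable over all fields with at least $k$ elements whenever it is representable over $\GF(q)$ for all prime powers $q$ with $k\le q\le n_k$~\cite[Conjecture~6.1]{PvZ10}.
For the matroids in Theorem~\ref{thm:lifts}, this holds with $n_4=7$.

We do not know whether Theorem~\ref{thm:lifts} is true without the hypothesis on $e$, so finding the correct characterisation for all matroids remains an open problem.
Nor do we know whether the generator $2\alpha-3$ can be omitted.

\subsection{Biased graphs and partial fields}

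Our method comes from the work of Brettell, Campbell, Funk, and Mayhew on biased graphs~\cite{BCFM26}.
They define a \emph{partial group} to be a group with a distinguished subset in which the gains of all cycles must lie.
Homomorphisms between partial groups then show that gainability over a few small groups implies gainability over many others.
For example, the multiplicative groups of $\GF(4)$ and $\GF(5)$ lead to a partial group with elements $1$, $\alpha^{\pm1}$, and $\alpha^{\pm2}$~\cite[Section~6]{BCFM26}.
When $g$ is one of these elements, $1-g$ is an element of $\mathbb{K}_2$, so the corresponding frame matroids cannot contradict Conjecture~\ref{conj:P4}.

We apply the idea to additive groups instead.
A partial field $(K,G)$ gives rise to the partial group $(K^+,G\cup\{0\})$, and gainings over this partial group correspond to representations of lifts (Lemma~\ref{lem:lift}).
For graphs and fields, this correspondence goes back to Zaslavsky~\cite{Zas03}; see also~\cite{FPS22}.
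As in~\cite{BCFM26}, the crucial step is then to show that certain gainings are essentially unique.

The biased graph behind $M_{11}$ is $K_5$ embedded in the torus, where the gain of a cycle is its homology class.
Its choice was suggested by Schrijver's description of such classes in terms of lattice polygons~\cite{Sch93}, although our proofs do not use that result.
The closest earlier partial field is Grace's Pappus-template partial field~\cite{Gra21}, which is generated by $-1$, $\alpha$, $\alpha\pm1$, $\alpha+2$, and $2\alpha+1$, and has no homomorphism to $\GF(5)$.
Our example has $\alpha-2$ in place of $\alpha+2$.

\section{Preliminaries}

Matroid terminology follows Oxley~\cite{Oxl11}.
Apart from the groups $G$ in partial fields, all groups are abelian and written additively.
The cyclic group of order $n$ is $\ZZ_n$, and $\one_S$ is the characteristic vector of the set $S$.

\subsection{Partial fields.}

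Let $\PP=(K,G)$ be a partial field.
We identify the field $K$ with $(K,K^*)$.
A $\PP$-representation $[I\mid D]$ can be pivoted so that $I$ is labelled by any given basis, and the rows and columns of $D$ can be scaled by elements of $G$.
The class of $\PP$-representable matroids is closed under duality and contains all regular matroids~\cite{SW96,PvZ10}.

Let $\tau$ be the positive root of $x^2-x-1$, and let $U=\{\pm\tau^k : k\in\mathbb{Z}\}$.
Note that $U\subseteq\mathbb{Z}[\tau]$.
The next result is due to Vertigan.

\begin{theorem}[{\cite[Theorem~1.3]{PvZ10}}]
\label{thm:Vertigan}
A matroid is representable over both $\GF(4)$ and $\GF(5)$ if and only if it is representable over the partial field $(\mathbb{R},U)$.
\end{theorem}

We also need the following theorem of Brylawski and Lucas.

\begin{theorem}[{\cite{BL76}, see also \cite[Section~6.6]{Oxl11}}]
\label{thm:BL}
If $[I\mid D]$ and $[I\mid D']$ represent the same binary matroid over a field, with the same column labels, then $D'$ is obtained from $D$ by scaling rows and columns.
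\end{theorem}

\begin{proposition}
\label{prop:t}
Every field $\FF$ with at least four elements has an element $t$ such that none of $t$, $t-1$, $t+1$, $t-2$, $2t+1$, and $2t-3$ is zero.
\end{proposition}

\begin{proof}
Each of the six expressions vanishes for at most one value of $t$, so the result holds if $|\FF|\ge7$.
In $\GF(4)$ we take $t\notin\{0,1\}$, and in $\GF(5)$ we take $t=3$.
\end{proof}

\subsection{Regular matroids.}

Let $N$ be a regular matroid on the ground set $E$, and fix a totally unimodular representation $A$.
A \emph{flow} is a vector $z\in\mathbb{Z}^E$ satisfying $Az=0$, and $Z(N)$ is the group of flows.
To \emph{reorient} an element is to negate its column of $A$, and hence its coordinate in every flow.
The support of a flow is a union of circuits.
Each circuit $C$ is the support of exactly two flows with entries in $\{0,\pm1\}$.
These are negatives of each other, and we call them the \emph{signed circuits} on $C$.
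Every flow with support contained in $C$ is an integer multiple of either one.
The signed fundamental circuits of any basis, one for each element outside the basis, freely generate $Z(N)$.

A \emph{theta} is a connected regular matroid with nullity two.
It is a series extension of $U_{1,3}$, so it has exactly three circuits, and these carry signed circuits that sum to zero.
If $C$ is a circuit of $N$ and $x$ is a non-loop element of $\cl(C)-C$, then $N|(C\cup x)$ is a theta.

\subsection{Gainings.}

A \emph{biased regular matroid} is a pair $\Omega=(N,\cB)$, where $N$ is a regular matroid and $\cB$ is a set of circuits, called \emph{balanced}, such that no theta restriction has exactly two balanced circuits.
When $N$ is graphic, this is the notion of a biased graph.

\begin{definition}
A \emph{partial group} is a pair $\mathsf{L}=(\Gamma,X)$, where $\Gamma$ is an abelian group and $X$ is a subset that contains $0$ and is closed under negation.
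An \emph{$\mathsf{L}$-gaining} of $\Omega$ is a homomorphism $\gamma\colon Z(N)\to\Gamma$ that takes the signed circuits on balanced circuits to $0$, and all other signed circuits into $X-\{0\}$.
If there is such a homomorphism, then $\Omega$ is \emph{$\mathsf{L}$-gainable}.
\end{definition}

This is the abelian case of the definition in~\cite{BCFM26}, extended from graphs to regular matroids.
We identify $\Gamma$ with $(\Gamma,\Gamma)$.
The \emph{gain} of a circuit is the image of a signed circuit on it, and so is defined up to sign.
Since $Z(N)$ is the direct sum of the flow groups of the components of $N$, gainings can be chosen separately on each component.
The next statement is immediate, and is the only form of the homomorphism lemma of~\cite[Section~6]{BCFM26} that we need.

\begin{proposition}
\label{prop:hom}
Let $\gamma$ be a $(\Gamma,X)$-gaining of $\Omega$, and let $(\Gamma',X')$ be a partial group.
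If $\theta\colon\Gamma\to\Gamma'$ is a homomorphism that takes $X-\{0\}$ into $X'-\{0\}$, then $\theta\circ\gamma$ is a $(\Gamma',X')$-gaining of $\Omega$.
\end{proposition}

\subsection{Minors.}

Let $x$ be an element of $N$.
We identify $Z(N\del x)$ with the group of flows that vanish on $x$.
If $x$ is not a loop, then discarding the coordinate $x$ identifies $Z(N)$ with $Z(N/x)$.
In either case, each signed circuit of the minor is identified with a signed circuit of $N$, and we give its circuit the same status, balanced or unbalanced.
A \emph{minor} of $\Omega$ is obtained by a sequence of these operations.
Every gaining of $\Omega$ induces a gaining of each minor, and every gain of a circuit in the minor is the gain of a circuit in $\Omega$.

\subsection{Lifts.}

Let $M$ be a matroid with a non-loop element $e$ such that $N=M/e$ is regular.
Let $\cB$ consist of the circuits of $N$ that are also circuits of $M$.
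Then $(N,\cB)$ is a biased regular matroid, which we denote by $\Omega(M,e)$.

Choose a totally unimodular representation $A=[I\mid D]$ of $N$, where $I$ is labelled by the basis $B$.
Let $K$ be a field.
For each homomorphism $\gamma\colon Z(N)\to K^+$, there is a unique row vector $g\in K^E$ that vanishes on $B$ and satisfies $gz=\gamma(z)$ for every flow $z$.
We define
\[
A_\gamma=\begin{bmatrix}A&0\\ g&1\end{bmatrix},
\]
where the last column is labelled by $e$.
If $M_\gamma$ is the matroid of this matrix, then $M_\gamma/e=N$, and the balanced circuits of $\Omega(M_\gamma,e)$ are those with gain zero.

\begin{lemma}
\label{lem:lift}
Let $M$ be a matroid with a non-loop element $e$ such that $M/e$ is regular, and let $\PP=(K,G)$ be a partial field.
Then $M$ is $\PP$-representable if and only if $\Omega(M,e)$ is gainable over $(K^+,G\cup\{0\})$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $N=M/e$, and let $\gamma\colon Z(N)\to K^+$ be a homomorphism.
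We compare the maximal subdeterminants of $A_\gamma$ with the bases of $M$.
Let $S$ be a set of $r+1$ elements of $M$.
If $e\in S$, then the corresponding determinant is $\pm1$ when $S-e$ is a basis of $N$, and is $0$ otherwise.
So it is non-zero exactly when $S$ is a basis of $M$.
If $e\notin S$ and $S$ does not span $N$, then the determinant is $0$ and $S$ is not a basis of $M$.

In the remaining case, $S$ spans $N$ and contains a unique circuit $C$ of $N$.
Every circuit of $N$ arises in this way.
Let $z$ be a signed circuit on $C$.
The combination of columns with coefficients $z$ is zero except for its last entry, which is $\gamma(z)$.
Removing an element of $C$ from $S$ leaves a basis of $N$, so the determinant is $\pm\gamma(z)$.
A circuit of $M$ that avoids $e$ is a union of circuits of $N$, so $S$ is a basis of $M$ exactly when $C$ is unbalanced.
We conclude that $A_\gamma$ is a $\PP$-representation of $M$ if and only if $\gamma$ is a $(K^+,G\cup\{0\})$-gaining of $\Omega(M,e)$.

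It remains to show that if $M$ is $\PP$-representable, then it has a $\PP$-representation of the form $A_\gamma$.
Take a $\PP$-representation $[I\mid D']$ relative to the basis $B\cup e$, and let $D''$ be obtained from $D'$ by removing the row $e$.
Theorem~\ref{thm:BL} says that we can scale the rows and columns of $D''$ to obtain $D$.
In each component of the bipartite graph of non-zero entries, we may take one of the scalars to be $1$.
The non-zero entries of $D$ and $D''$ are in $G$, so all the scalars are then in $G$.
Applying the same scaling to $D'$ gives the representation we require.
\end{proof}

\section{Proof of the main theorem}

Let the vertices of $K_5$ be $0,1,2,3,4$, and direct each edge from its smaller end to its larger end.
Label the columns of~\eqref{eq:matrix} by
\[
01,\ 02,\ 03,\ 04,\ e,\ 12,\ 13,\ 14,\ 23,\ 24,\ 34.
\]
On the columns other than $e$, the first four rows form the incidence matrix of this directed graph, with the row of vertex $0$ removed.
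So $M_{11}/e=M(K_5)$, and~\eqref{eq:matrix} is the matrix $A_\gamma$, where $\gamma\colon Z(M(K_5))\to\mathbb{Z}+\mathbb{Z}\alpha$ is the homomorphism that gives gain $\alpha$ to the edges $12$, $14$, and $34$, gain $1$ to the edges $13$, $23$, and $24$, and gain $0$ to the edges incident with $0$.
Let $\Omega_5=\Omega(M_{11},e)$.

Table~\ref{tab:gains} lists the gains of all $37$ cycles of $K_5$, where a cycle is written as its sequence of vertices.
The five balanced cycles are the faces of the embedding in Figure~\ref{fig:torus}.

\begin{table}[htb]
\centering
\begin{tabular}{c|l}
Gain & Cycles\\
\hline
$0$ & $0132$, $0143$, $0214$, $0324$, $1243$\\
$\pm1$ & $013$, $023$, $024$, $124$, $134$, $01243$, $01324$, $01432$, $02134$, $03214$\\
$\pm\alpha$ & $012$, $014$, $034$, $123$, $234$, $01342$, $01423$, $02143$, $02314$, $03124$\\
$\pm(\alpha+1)$ & $0123$, $0124$, $0134$, $0234$, $1234$\\
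$\pm(\alpha-1)$ & $0142$, $0213$, $0243$, $0314$, $1324$\\
$\pm(2\alpha+1)$ & $01234$\\
$\pm(\alpha-2)$ & $02413$
\end{tabular}
\medskip
\caption{The gains of the cycles of $\Omega_5$.}
\label{tab:gains}
\end{table}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-0.4,-1.4) grid (3.4,2.4);
\draw[very thick,dashed] (0,0)--(2,-1)--(3,1)--(1,2)--cycle;
\foreach \x in {0,...,3}{
  \foreach \y in {-1,...,2}{
    \pgfmathtruncatemacro{\lab}{mod(\x+2*\y+10,5)}
    \node[circle,draw,fill=white,inner sep=1.5pt] at (\x,\y) {\small$\lab$};
  }
}
\end{tikzpicture}
\caption{Identifying opposite sides of the dashed square embeds $K_5$ in the torus. A cycle with displacement $p(1,2)+q(2,-1)$ has gain $p+q\alpha$.}
\label{fig:torus}
\end{figure}

\begin{proposition}
\label{prop:K5-unique}
Let $\Gamma$ be an abelian group and let $\psi$ be a $\Gamma$-gaining of $\Omega_5$.
Then $\psi=\theta\circ\gamma$ for some homomorphism $\theta\colon\mathbb{Z}+\mathbb{Z}\alpha\to\Gamma$.
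\end{proposition}

\begin{proof}
For $1\le i<j\le4$, let $g_{ij}$ be the image under $\psi$ of the triangle $0ij$, traversed in that order.
These six triangles generate the flows.
Since $0132$ and $0324$ are balanced, $g_{13}=g_{23}=g_{24}$.
Since $0214$ and $0143$ are balanced, $g_{12}=g_{14}=g_{34}$.
So we can define $\theta$ by $\theta(1)=g_{13}$ and $\theta(\alpha)=g_{12}$.
\end{proof}

\begin{lemma}
\label{lem:criterion}
Let $\PP=(K,G)$ be a partial field.
Then $M_{11}$ is $\PP$-representable if and only if there is an element $t\in K$ such that $t$, $t-1$, $t+1$, $t-2$, and $2t+1$ are all in $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift} and Propositions~\ref{prop:hom} and~\ref{prop:K5-unique}, the matroid $M_{11}$ is $\PP$-representable if and only if some homomorphism $\theta\colon\mathbb{Z}+\mathbb{Z}\alpha\to K^+$ takes all the non-zero gains in Table~\ref{tab:gains} into $G$.
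Given such a homomorphism, we let $t=\theta(\alpha)/\theta(1)$.
Given $t$, we let $\theta(1)=1$ and $\theta(\alpha)=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:t} and Lemma~\ref{lem:criterion} show that $M_{11}$ is representable over every field with at least four elements.

Assume for a contradiction that $M_{11}$ is $\PP_4$-representable, and let $G$ be the group of $\PP_4$.
Lemma~\ref{lem:criterion} provides $t\in\mathbb{Q}(\alpha)$ such that $t$, $t-1$, $t+1$, $t-2$, and $2t+1$ are in $G$.
The only constants in $G$ are $1$ and $-1$, and $t$ is neither of these, because $t-1$ and $t+1$ are non-zero.
So $t$ is a non-constant rational function, and it therefore maps $\mathbb{C}\cup\{\infty\}$ onto itself.
Choose a preimage of each of the six points
\[
\infty,\quad 0,\quad 1,\quad -1,\quad 2,\quad -\tfrac12.
\]
These six preimages are distinct, and each is a zero or a pole of one of $t$, $t-1$, $t+1$, $t-2$, and $2t+1$.
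But the zeros and poles of the elements of $G$ all lie in the five-element set $\{\infty,0,1,-1,2\}$.
This is a contradiction.
\end{proof}

\section{Uniqueness of gainings}

In this section we consider gainings over the partial group
\[
\bG=(\mathbb{Z}[\tau],U\cup\{0\}).
\]
The \emph{level} of $\pm\tau^k$ is $k$.
Relative to a $\bG$-gaining, the level of an unbalanced circuit is the level of its gain.
Balanced circuits have no level.
Multiplying a $\bG$-gaining by an element of $U$ produces another $\bG$-gaining, and shifts all levels by the same amount.
Our aim is to show that if two levels in one component are far apart, then some minor has the uniqueness property of Proposition~\ref{prop:K5-unique}.

\begin{proposition}
\label{prop:units}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If three elements of $U$ sum to zero, then their levels are three consecutive integers.
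\item If $u,v\in U\cup\{0\}$ and $u+v=\pm1\pm\tau^\ell$, where $\ell\ge5$, then $u$ or $v$ has level $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) we have $\tau^k=\tau^i+\tau^j$, where $k>i\ge j$.
As $\tau^k\le2\tau^i<\tau^{i+2}$, we see that $k=i+1$.
Then $\tau^j=\tau^{i+1}-\tau^i=\tau^{i-1}$.

For (ii), we may assume that $u+v=\tau^\ell\pm1$ and $|u|\ge|v|$.
Then $2|u|\ge\tau^\ell-1>2\tau^{\ell-2}$, so $u$ has level at least $\ell-1$.
Let $w\mapsto\bar w$ be the ring automorphism of $\mathbb{Z}[\tau]$ that takes $\tau$ to $-\tau^{-1}$.
Applying it to our equation gives
\[
|\bar v|\ge1-\tau^{-\ell}-\tau^{1-\ell}=1-\tau^{2-\ell}>\tau^{-1}.
\]
So $v$ is non-zero and has level at most $0$.
Therefore $|u-\tau^\ell|\le2$.
Every element of $U$ other than $\tau^\ell$ differs from $\tau^\ell$ by at least $\tau^{\ell-2}>2$.
Hence $u=\tau^\ell$ and $v=\pm1$.
\end{proof}

It follows from (i) that, in a theta, either all the unbalanced circuits have the same level, or the three circuits are unbalanced and have consecutive levels.

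\begin{definition}
Let $\Omega=(N,\cB)$ be a biased regular matroid with a fixed $\bG$-gaining, and let $a$ and $b$ be integers with $b\ge a+2$.
We say that $\Omega$ is \emph{$(a,b)$-wide} if $N$ is connected and has both a circuit of level at most $a$ and a circuit of level at least $b$.
If, in addition, no proper minor is $(a,b)$-wide under the induced gaining, then $\Omega$ is \emph{$(a,b)$-critical}.
\end{definition}

\begin{lemma}
\label{lem:critical}
Let $\Omega=(N,\cB)$ be $(a,b)$-critical, and assume that $N$ is not a theta.
Then the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a unique circuit $C$ of level at most $a$, and a unique circuit $C'$ of level at least $b$.
\item The circuits $C$ and $C'$ partition $E(N)$, and both are spanning.
\item The level of $C$ is $a$, and for each $x\in C'$ the other two circuits in $C\cup x$ have levels $a+1$ and $a+2$.
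\end{enumerate}
\end{lemma}

\begin{proof}
Since $N$ is connected and has at least two circuits, it has no loops.
Let $C$ be any circuit of level at most $a$, and let $C'$ be any circuit of level at least $b$.

Suppose that $x\notin C\cup C'$.
Then $N\del x$ is disconnected, as $\Omega$ is critical.
By a theorem of Tutte~\cite[Theorem~4.3.1]{Oxl11}, it follows that $N/x$ is connected.
Each of $C$ and $C'$ lies in one side of a separation of $N\del x$.
If either circuit spanned $x$, then adding $x$ to that side would give a separation of $N$.
So neither spans $x$, and both are circuits of $N/x$.
Now $\Omega/x$ is $(a,b)$-wide, a contradiction.
Therefore $E(N)=C\cup C'$.

Next suppose that $x\in C'$, and that either $x\in C$ or $x\notin\cl(C)$.
Then $C-x$ and $C'-x$ are circuits of $N/x$, with the same levels as $C$ and $C'$, so $N/x$ is disconnected.
These two circuits cover $E(N/x)$, so they are its components.
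Hence $N/x$ and $N$ have nullity two, and $N$ is a theta, contrary to hypothesis.
This shows that $C'\subseteq\cl(C)-C$, and symmetrically $C\subseteq\cl(C')-C'$.
Thus (ii) holds.
As it holds for every choice of $C$ and $C'$, so does (i).

Finally, for $x\in C'$, the theta $N|(C\cup x)$ has exactly one circuit of level at most $a$.
If one of its other circuits were balanced, then the third would have the same level as $C$.
So its three circuits have consecutive levels, and these must be $a$, $a+1$, and $a+2$.
\end{proof}

The next result can also be derived from Tutte's path theorem~\cite{Tut58}.

\begin{corollary}
\label{cor:interval}
Relative to any $\bG$-gaining of a connected biased regular matroid, the levels of the circuits form a set of consecutive integers.
\end{corollary}

\begin{proof}
Assume that there is a circuit of level at most $a$ and a circuit of level at least $a+2$.
Take an $(a,a+2)$-critical minor.
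If this minor is a theta, then its three levels are consecutive, so one of them is $a+1$.
Otherwise it has a circuit of level $a+1$ by Lemma~\ref{lem:critical}.
\end{proof}

The crossing relation in the next proof is a special case of Tutte's notion of overlapping bridges~\cite{Tut59}.

\begin{lemma}
\label{lem:unique}
Let $\Omega=(N,\cB)$ be $(a,b)$-critical relative to the $\bG$-gaining $\gamma$, where $b\ge a+5$.
Let $\Gamma$ be an abelian group and let $\psi$ be a $\Gamma$-gaining of $\Omega$.
Then $\psi=\theta\circ\gamma$ for some homomorphism $\theta\colon\mathbb{Z}[\tau]\to\Gamma$ of additive groups.
\end{lemma}

\begin{proof}
Two levels in a theta differ by at most two, so $N$ is not a theta.
Let $C$ and $C'$ be as in Lemma~\ref{lem:critical}.
By reorienting, we can assume that $z=\one_C$ is a signed circuit.
Multiplication by an element of $U$ is an automorphism of the additive group $\mathbb{Z}[\tau]$, so we can also assume that $\gamma(z)=1$.
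Now $C$ is the only circuit of level $0$, and $C'$ has level $\ell\ge5$.

Let $x\in C'$.
The two circuits in $C\cup x$ that contain $x$ carry signed circuits $f$ and $f+z$.
Their levels are $1$ and $2$, in some order, so $(\gamma(f),\gamma(f+z))$ is either $(\tau,\tau^2)$ or $(-\tau^2,-\tau)$.
In the first case let $f_x=f$, and in the second let $f_x=-f-z$.
Then $\gamma(f_x)=\tau$, and both $f_x$ and $f_x+z$ are signed circuits.
After reorienting $x$ if necessary, we have
\[
f_x=\one_{\{x\}}-\one_{A_x}
\]
for some $A_x\subseteq C$.
We call $A_x$ and $C-A_x$ the \emph{sides} of $x$.
The circuits in $C\cup x$ are $C$ and the two unions of $x$ with one of its sides.
Both sides are non-empty, since $x$ is not a loop.

If $w$ is any flow, then subtracting $\sum_{x\in C'}w(x)f_x$ from $w$ leaves a flow with support in $C$.
Hence
\begin{equation}
\label{eq:expand}
w=\sum_{x\in C'}w(x)f_x+mz\quad\text{for some integer }m.
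\end{equation}
We say that two elements of $C'$ \emph{cross} if each side of one meets each side of the other.

\begin{claim}
\label{clm:cross}
If $x$ and $y$ cross, then $\psi(f_x)=\psi(f_y)$.
\end{claim}

\begin{proof}
The flow $f_x-f_y$ has entries in $\{0,\pm1\}$, and its support is $R=\{x,y\}\cup(A_x\mathbin{\triangle}A_y)$.
This set avoids $A_x\cap A_y$ and $C-(A_x\cup A_y)$, both of which are non-empty.
So $R$ contains no side of $x$ or of $y$.
It follows that every circuit in $R$ contains both $x$ and $y$, and then circuit elimination shows that $R$ contains only one circuit.
As $R$ is a union of circuits, $f_x-f_y$ is a signed circuit.
Its gain under $\gamma$ is zero, so $R$ is balanced, and therefore $\psi(f_x-f_y)=0$.
\end{proof}

Let $H$ be the graph with vertex-set $C'$ in which two elements are adjacent when they cross.

\begin{claim}
\label{clm:split}
If $H$ is disconnected, then there is a non-empty proper subset $S$ of $C$, and a partition of $C'$ into non-empty sets $X$ and $Y$, such that $f_x$ is constant on $C-S$ for each $x\in X$, and $f_y$ is constant on $S$ for each $y\in Y$.
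\end{claim}

\begin{proof}
Let $X_0$ be the vertex-set of a component of $H$, and let $y_0\in C'-X_0$.
No element $x\in X_0$ crosses $y_0$, so we can choose a side $T_x$ of $x$ that is contained in a side of $y_0$.
Let $S=\bigcup_{x\in X_0}T_x$.
If $x,x'\in X_0$ cross, then $T_x$ meets $T_{x'}$.
Since $H[X_0]$ is connected, this has the following consequence for any $y\in C'$: if each $T_x$ is contained in a side of $y$, then $S$ is contained in a side of $y$.
In particular $S$ is contained in a side of $y_0$, so $S\ne C$.

Let $Y$ consist of the elements $y\in C'-X_0$ such that $S$ is contained in a side of $y$, and let $X=C'-Y$.
Then $y_0\in Y$ and $X_0\subseteq X$.
It suffices to show that each element of $X$ has a side contained in $S$.
This is true for the elements of $X_0$.
Suppose that $y\in C'-X_0$ has no side contained in $S$, and let $x\in X_0$.
Some side of $x$ is disjoint from a side of $y$.
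This side of $x$ is not $C-T_x$, or else a side of $y$ is contained in $T_x\subseteq S$.
So $T_x$ is contained in a side of $y$.
As this holds for every $x\in X_0$, we see that $y\in Y$, as required.
\end{proof}

\begin{claim}
\label{clm:connected}
$H$ is connected.
\end{claim}

\begin{proof}
Assume otherwise, and let $S$, $X$, and $Y$ be as in Claim~\ref{clm:split}.
Note that $X$ and $Y$ are independent, being proper subsets of $C'$.
Let $z'$ be a signed circuit on $C'$, and define
\[
p=\sum_{x\in X}z'(x)f_x\qquad\text{and}\qquad q=\sum_{y\in Y}z'(y)f_y.
\]
By~\eqref{eq:expand}, the flow $p+q$ is constant on $C$.
Since $p$ is constant on $C-S$ and $q$ is constant on $S$, each of $p$ and $q$ is constant on both of these sets.
Subtract multiples of $z$ from $p$ and $q$ to obtain flows $z_1$ and $z_2$ that vanish on $S$ and on $C-S$ respectively.
Then $z_1+z_2$ agrees with $z'$ on $C'$, so
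\[
z_1+z_2=z'+\lambda z
\]
for some integer $\lambda$.
Thus $z_1$ takes the value $\lambda$ on $C-S$, and $z_2$ takes the value $\lambda$ on $S$.

The support of $z_1$ is non-empty and contained in $X\cup(C-S)$, so this set contains the support of a signed circuit $w$.
By~\eqref{eq:expand}, we see that $w$ is constant on $C-S$.
The constant is non-zero because $X$ is independent, so we can assume it is $1$.
Now $z_1-\lambda w$ is a flow with support in $X$, and hence $z_1=\lambda w$.
The entries of $z_1$ on $X$ are $\pm1$, so $\lambda=\pm1$ and $z_1$ is a signed circuit.
The same argument shows that $z_2$ is a signed circuit.

Therefore $\gamma(z_1)$ and $\gamma(z_2)$ are in $U\cup\{0\}$, and their sum is $\pm\tau^\ell\pm1$.
Proposition~\ref{prop:units}(ii) implies that one of them has level $0$.
But the supports of $z_1$ and $z_2$ both meet $C'$, and $C$ is the only circuit of level $0$.
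This contradiction proves the claim.
\end{proof}

Claims~\ref{clm:cross} and~\ref{clm:connected} show that $\psi(f_x)$ does not depend on $x$.
Let $\theta$ be the additive homomorphism that takes $1$ to $\psi(z)$ and takes $\tau$ to this common value.
Then $\psi$ and $\theta\circ\gamma$ agree on $z$ and on every $f_x$, so they are equal by~\eqref{eq:expand}.
\end{proof}

\section{Lifts of regular matroids}

In this section we prove Theorem~\ref{thm:lifts}.
We first establish the corresponding statement for gainings, which applies in particular to biased graphs.

\subsection{Gainings over $\ZZ_2^2$, $\ZZ_5$, and $\ZZ_7$}

\begin{lemma}
\label{lem:seven}
Let $\Omega$ be a connected biased regular matroid with a $\bG$-gaining $\gamma$.
If $\Omega$ is $\ZZ_7$-gainable, then any two levels differ by at most six.
\end{lemma}

\begin{proof}
Assume that this fails, so that $\Omega$ has an $(a,a+7)$-critical minor $\Lambda$, for some integer $a$.
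We identify $\ZZ_7$ with $\GF(7)^+$, and let $\psi$ be a $\ZZ_7$-gaining of $\Lambda$.
Lemma~\ref{lem:unique} says that $\psi=\theta\circ\gamma$ on the flows of $\Lambda$, for some additive homomorphism $\theta$.
Let $s_k=\theta(\tau^k)$, and note that $s_{k+2}=s_{k+1}+s_k$.
By Corollary~\ref{cor:interval}, the minor $\Lambda$ has an unbalanced circuit of each level from $a$ to $a+7$.
Hence $s_a,\ldots,s_{a+7}$ are all non-zero.

Now the ratios $r_k=s_{k+1}/s_k$, for $a\le k\le a+6$, are seven non-zero elements of $\GF(7)$, and each is obtained from the previous one by applying the map $r\mapsto1+1/r$.
This is impossible, because that map acts by
\[
1\mapsto2\mapsto5\mapsto4\mapsto3\mapsto6\mapsto0.\qedhere
\]
\end{proof}

We define $\bW$ to be the partial group $(\mathbb{Z}+\mathbb{Z}\alpha,X)$, where $X$ consists of $0$, the seven elements
\begin{equation}
\label{eq:seven}
2\alpha-3,\quad 2-\alpha,\quad \alpha-1,\quad 1,\quad \alpha,\quad \alpha+1,\quad 2\alpha+1,
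\end{equation}
and their negatives.
Substituting $\tau$ for $\alpha$ in~\eqref{eq:seven} produces $\tau^{-3},\tau^{-2},\ldots,\tau^3$.

\begin{theorem}
\label{thm:gain}
Let $\Omega$ be a biased regular matroid.
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is gainable over the additive group of every field with at least four elements.
\item $\Omega$ is gainable over $\ZZ_2^2$, $\ZZ_5$, and $\ZZ_7$.
\item $\Omega$ is $\bW$-gainable.
\end{enumerate}
\end{theorem}

\begin{proof}
Certainly (i) implies (ii).
To see that (iii) implies (i), take $t$ as in Proposition~\ref{prop:t}, and apply Proposition~\ref{prop:hom} to the homomorphism with $\theta(1)=1$ and $\theta(\alpha)=t$.

Assume that (ii) holds.
Let $\psi$ be a gaining of $\Omega$ over $\GF(5)^+$, and let $M$ be the matroid of the matrix $A_\psi$.
Then $M$ is $\GF(5)$-representable and $\Omega(M,e)=\Omega$.
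Since $\GF(4)^+$ is $\ZZ_2^2$, Lemma~\ref{lem:lift} shows that $M$ is also $\GF(4)$-representable.
By Theorem~\ref{thm:Vertigan} and another application of Lemma~\ref{lem:lift}, there is a gaining $\gamma$ of $\Omega$ over $(\mathbb{R},U\cup\{0\})$.
The signed circuits generate the flows, so $\gamma$ takes its values in $\mathbb{Z}[\tau]$ and is a $\bG$-gaining.

Lemma~\ref{lem:seven} applies to each component of $\Omega$.
So by multiplying $\gamma$ by a suitable power of $\tau$ on each component, we can assume that every level lies between $-3$ and $3$.
The additive isomorphism $\mathbb{Z}[\tau]\to\mathbb{Z}+\mathbb{Z}\alpha$ that fixes $1$ and takes $\tau$ to $\alpha$ maps $\tau^{-3},\ldots,\tau^3$ to the elements in~\eqref{eq:seven}.
Now (iii) follows from Proposition~\ref{prop:hom}.
\end{proof}

\subsection{Representations}

\begin{proof}[Proof of Theorem~\ref{thm:lifts}]
It is immediate that (i) implies (ii).

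Assume that (ii) holds.
Both (ii) and (iii) are invariant under duality, so we can assume that $M/e$ is regular.
If $e$ is a loop, then $M$ is regular and hence $\WW$-representable.
Otherwise, Lemma~\ref{lem:lift} shows that $\Omega(M,e)$ is gainable over $\ZZ_2^2$, $\ZZ_5$, and $\ZZ_7$.
By Theorem~\ref{thm:gain}, it is $\bW$-gainable.
The elements in~\eqref{eq:seven} belong to the group of $\WW$, so Lemma~\ref{lem:lift} implies that $M$ is $\WW$-representable.
Thus (ii) implies (iii).

Finally, assume that (iii) holds, and let $\FF$ be a field with at least four elements.
Choose $t\in\FF$ as in Proposition~\ref{prop:t}.
Let $R$ be the ring obtained from $\mathbb{Z}[\alpha]$ by inverting the elements in~\eqref{eq:seven}.
Substituting $t$ for $\alpha$ gives a ring homomorphism $R\to\FF$ that takes the group of $\WW$ into $\FF^*$.
When we apply this homomorphism to the entries of a $\WW$-representation of $M$, a subdeterminant becomes zero only if it was already zero.
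So $M$ is $\FF$-representable, and (i) holds.
\end{proof}

\end{document}
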